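\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,mathtools,amsthm,dsfont}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\ind}{\mathds 1}
\allowdisplaybreaks

\begin{document}
\title{Pointwise Maximal Leakage for Targets\\ with a Bounded Number of Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pointwise maximal leakage (PML) measures how much an outcome $y$ helps in guessing a randomized function $U$ of a secret $X$. Saeidian, Cervia, Oechtering and Skoglund showed that PML is a R\'enyi divergence of order infinity, that one $U$ attains it at all outcomes, and that randomized functions are equivalent to gain functions. These results need $U$ to have a large alphabet. We determine what replaces them when $U$ has at most $k$ values. First, we find the exact leakage of an outcome for every $k$ and every alphabet of $X$, and prove the equivalence with gain functions using the fewest possible values. Second, for mechanisms with $m$ outcomes, we construct one $U$ that attains this leakage at all outcomes up to $\frac12\log(m/\log m)+O(1)$, and show that this loss is unavoidable. Third, we show that there is nevertheless a universal $U^*$ with $k$ values: the amount by which any other such $U$ leaks more is dominated, in the increasing convex order, by a standard logistic random variable. In particular, the expected excess is at most one bit. Both the logistic law and the constant of one bit are optimal.
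\end{abstract}

\section{Introduction}

Let $X$ be a secret, and let $Y$ be the output of a privacy mechanism with input $X$. An adversary who sees $Y=y$ tries to guess a randomized function $U$ of $X$, which we call her \emph{target}. Her advantage is
\begin{equation}\label{eq:lU}
\ell_U(X\to y)\coloneqq\log\frac{\max_u P_{U\mid Y=y}(u)}{\max_u P_U(u)} .
\end{equation}
How large can this advantage be?

Building on the threat models of Issa, Wagner and Kamath~\cite{IWK} and Alvim \emph{et al.}~\cite{Alvim}, Saeidian \emph{et al.}~\cite{PML} defined \emph{pointwise maximal leakage} (PML) as the supremum of~\eqref{eq:lU} over all targets. For finite alphabets, they proved~\cite[Thm.~1]{PML}
\begin{equation}\label{eq:pml}
\ell(X\to y)\coloneqq\sup_U\ell_U(X\to y)=D_\infty(P_{X\mid Y=y}\Vert P_X).
\end{equation}
Their proof uses the shattering channel of~\cite{IWK}, which attains the supremum at all outcomes at once. They also showed that every gain function leaks exactly as much at $y$ as some target~\cite[Thm.~2]{PML}. An average-case form of this equivalence is due to Bordenabe and Smith~\cite{BS}.

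Identity~\eqref{eq:pml} has since been extended in two directions. In~\cite{General}, it is proved for targets when $X$ is countable, and for gain functions when $X$ is arbitrary. Kurri, Sankar and Kosut~\cite{KSK} showed that, on finite alphabets, it persists when the adversary is paid a function of the probability she assigns to the true value of $U$, provided that this function is bounded, is continuous at zero, and vanishes there.

All of these results place no bound on the size of the target. This is essential, since no bound in terms of the alphabets of $X$ and $Y$ suffices~\cite{IWK}. Yet membership in a database has two values, and a diagnosis or a PIN has a limited number. PML says little about such targets. For example, let $X$ be uniform on $\{1,\dots,N\}$, with $N\geq4$ even. One mechanism releases the parity of $X$. Another releases $X$ with probability $2/N$, and a uniformly chosen wrong value otherwise. Every outcome of either mechanism has PML equal to $\log2$. However, the first doubles the chance of guessing a binary target, whereas the second multiplies it by at most $N/(N-1)$ (Example~\ref{ex:rr}).

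\subsection{Overview and Contributions}
We extend Theorems~1 and~2 of~\cite{PML} to \emph{$k$-ary targets}, that is, targets with at most $k$ values, for every $k\geq2$.

\subsubsection{The exact leakage of an outcome}
Theorem~\ref{thm:exact} shows that, on any alphabet, the largest leakage of a $k$-ary target is
\[
\ell_k(X\to y)=\log\big(k\,\beta_y(1/k)\big),
\]
where $\beta_y(a)$ is the largest posterior probability of a randomized event of prior probability $a$. Letting $k\to\infty$ gives~\eqref{eq:pml}. The theorem also reproduces the prior and posterior gains of any $[0,1]$-valued gain function by a target of the smallest possible size. Proposition~\ref{prop:reward} treats the adversaries of~\cite{KSK} for every $k$, without their conditions at zero.

\subsubsection{The cost of fixing the target}
For finite $k$, the best target depends on $y$, so there is no exact analog of the shattering channel. Theorem~\ref{thm:gap} shows that, for mechanisms with $m$ outcomes, the worst-case cost of fixing the target in advance is
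\[
\tfrac12\log m-\tfrac12\log\log m+O(1).
\]
The answer is the same for the worst outcome and for the average-case leakage. Without a bound on $k$, the cost is zero~\cite{IWK,PML}.

\subsubsection{A universal target}
One might then expect different fixed targets to be incomparable. Theorem~\ref{thm:universal} shows otherwise. There is a $k$-ary target $U^*$ such that every $k$-ary $U$ satisfies
\[
\E\big[(\ell_U(X\to Y)-\ell_{U^*}(X\to Y)-t)^+\big]\leq\log(1+e^{-t})\qquad\text{for all }t\in\mathbb R .
\]
The bound depends neither on $k$ nor on the prior or the mechanism. By Theorem~\ref{thm:sharp}, it is the best such bound for every $t$.

\subsection{Notation}
Logarithms are natural, $[n]=\{1,\dots,n\}$, and $t^+=\max\{t,0\}$. Unless stated otherwise, $\mathcal X$ and $\mathcal Y$ are arbitrary measurable spaces and, as in~\cite{General}, a posterior kernel is given. We write $P=P_X$ and $Q_y=P_{X\mid Y=y}$. If $\mathcal Y$ is finite, outcomes of probability zero are removed. The integral of $\phi$ with respect to $\mu$ is denoted by $\mu\phi$.

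A \emph{test} is a measurable function $\phi:\mathcal X\to[0,1]$. A $k$-ary target $U$ is specified by tests $\phi_u(x)=P_{U\mid X=x}(u)$, $u\in[k]$, that sum to one. The Markov chain $U-X-Y$ is always assumed, so $P_U(u)=P\phi_u$ and $P_{U\mid Y=y}(u)=Q_y\phi_u$.

\section{Definition and Exact Value}

\subsection{Randomized Function and Gain Function Views}

\begin{definition}[$k$-ary PML]
For $k\geq2$, let $\ell_k(X\to y)$ be the supremum of $\ell_U(X\to y)$ over all $k$-ary targets $U$.
\end{definition}

Given a non-empty set $\mathcal W$ of guesses and a gain function $g:\mathcal X\times\mathcal W\to[0,1]$, measurable in $x$, the \emph{prior gain} is $\sup_wPg(\cdot,w)$ and the \emph{posterior gain} is $\sup_wQ_yg(\cdot,w)$. The logarithm of the ratio of the latter to the former is $\ell_g(X\to y)$. Define
\[
\mathcal N_y\coloneqq\{(P\phi,Q_y\phi):\phi\text{ is a test}\},\qquad
\beta_y(a)\coloneqq\max\{b:(a,b)\in\mathcal N_y\}.
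\]
We use the following standard facts about the Neyman--Pearson problem~\cite[Sec.~3.2]{LR}. The set $\mathcal N_y$ is compact and convex, and contains the diagonal of $[0,1]^2$. The function $\beta_y$ is concave and non-decreasing. The likelihood ratio tests $\tau_{y,a}$, which satisfy $P\tau_{y,a}=a$ and $Q_y\tau_{y,a}=\beta_y(a)$, can be chosen non-decreasing in $a$, with $\tau_{y,1}=1$.

\begin{theorem}\label{thm:exact}
Given $k\geq2$ and an outcome $y$, the following statements about a pair $(a,b)$ are equivalent:
\begin{enumerate}
\item Some $k$-ary target has $\max_uP_U(u)=a$ and $\max_uP_{U\mid Y=y}(u)=b$.
\item Some gain function has prior gain $a$ and posterior gain $b$, and $a,b\geq1/k$.
\item $(a,b)\in\mathcal N_y\cap[1/k,1]^2$.
\end{enumerate}
Consequently,
\begin{equation}\label{eq:exact}
\ell_k(X\to y)=\log\big(k\,\beta_y(1/k)\big).
\end{equation}
This is also the largest value of $\ell_g(X\to y)$ over gain functions with prior gain at least $1/k$, and it increases to $D_\infty(Q_y\Vert P)$ as $k\to\infty$.
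\end{theorem}

\begin{IEEEproof}
To obtain 2) from 1), take $g(x,u)=\phi_u(x)$.

Assume 2), and suppose $a\leq b$. Take guesses whose posterior gains tend to $b$. By compactness, $(a',b)\in\mathcal N_y$ for some $a'\leq a$. Since $(b,b)\in\mathcal N_y$, convexity gives 3). The case $b\leq a$ is symmetric.

Assume 3), and let $(P\phi,Q_y\phi)=(a,b)$. Set
\begin{equation}\label{eq:spike}
\phi_1=\phi,\qquad\phi_2=\dots=\phi_k=\frac{1-\phi}{k-1}.
\end{equation}
Since $a,b\geq1/k$, the value $1$ is a most likely value under both the prior and the posterior. This gives 1).

As $\beta_y(a)\geq a$, the largest ratio $b/a$ in 3) is $\max_{a\geq1/k}\beta_y(a)/a$. By concavity, $\beta_y(a)/a$ is non-increasing, which proves~\eqref{eq:exact}. Gain functions with $b<1/k\leq a$ have negative leakage and do not affect the maximum. Finally, $\sup_{a>0}\beta_y(a)/a=\sup_{P\phi>0}Q_y\phi/P\phi=\exp D_\infty(Q_y\Vert P)$.
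\end{IEEEproof}

\begin{example}\label{ex:rr}
For the second mechanism in the introduction and $k\leq N$, the optimal test takes the value $y$ and a total of $N/k-1$ other values. Hence $\ell_k(X\to y)=\log\big(1+\frac{k-1}{N-1}\big)$.
\end{example}

The next lemma turns families of tests into targets.

\begin{lemma}\label{lem:pack}
Let $\psi_1,\dots,\psi_n$ be tests with $\sum_j\psi_j\leq1$ and $P\psi_j\leq1/k$. There is a target $U$, uniform on $[k]$, such that
\[
e^{\ell_U(X\to y)}\geq c\,k\max_jQ_y\psi_j\qquad\text{for all }y,
\]
where $c=1$ if $n\leq k$, and $c=1/2$ otherwise. In particular, for every $k$-ary target, some target uniform on $[k]$ leaks at least as much at every outcome.
\end{lemma}

\begin{IEEEproof}
If $n\leq k$, add zero tests to make $n=k$, and let $\rho=1-\sum_j\psi_j$. Take $\phi_u=\psi_u+\rho\,(1/k-P\psi_u)/P\rho$, or $\phi_u=\psi_u+\rho/k$ if $P\rho=0$.

If $n>k$, repeatedly replace two tests of total prior mass at most $1/k$ by their sum. At the end, either one test remains or the average mass exceeds $1/(2k)$. Thus fewer than $2k$ remain. Add them in pairs, divide all resulting tests by two, and apply the first case.

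For the last statement, take $\psi_u=\phi_u/(k\max_vP\phi_v)$.
\end{IEEEproof}

\begin{corollary}\label{cor:size}
Let $\mathcal X$ be finite, let $p_{\min}=\min_xP(x)>0$, and let $\mathcal M_y$ be the set of maximizers of $Q_y(x)/P(x)$. Then $\ell_k(X\to y)=\ell(X\to y)$ if and only if $k\geq1/P(\mathcal M_y)$. Moreover, a single $k$-ary target attains PML at all outcomes of all mechanisms if and only if $k\geq1/p_{\min}$.
\end{corollary}

\begin{IEEEproof}
We have $Q_y\phi\leq e^{\ell(X\to y)}P\phi$, with equality exactly when $\phi$ vanishes outside $\mathcal M_y$. Together with~\eqref{eq:exact}, this proves the first claim. In the second claim, necessity follows by taking $Y=X$. For sufficiency, note that $k\geq|\mathcal X|$, and apply Lemma~\ref{lem:pack} to $\psi_x=\ind_{\{x\}}/(kP(x))$.
\end{IEEEproof}

\subsection{General Rewards}
A \emph{reward} is a bounded function $r:[0,1]\to[0,\infty)$ that is not identically zero. In the model of~\cite{KSK}, the adversary announces a distribution $q$ on $[k]$ and is paid $r(q_U)$. Put
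\[
\|p\|_r\coloneqq\sup_q\sum_{u}|p_u|\,r(q_u),\qquad
\ell^r_U(X\to y)\coloneqq\log\frac{\|P_{U\mid Y=y}\|_r}{\|P_U\|_r}.
\]
For $k\geq2$, $\|\cdot\|_r$ is a permutation-invariant norm on $\mathbb R^k$, and it is monotone on non-negative vectors. The reward $r(s)=s$ gives~\eqref{eq:lU}.

For a probability vector $p_1\geq\dots\geq p_k$ with partial sums $s_j$, let $T_yp$ be the probability vector with partial sums $\beta_y(s_j)$, $j\in[k]$.

\begin{prop}\label{prop:reward}
For every reward $r$ and every $k\geq2$,
\[
\sup_{U\ k\text{-ary}}\ell_U^r(X\to y)=\log\sup_{p_1\geq\dots\geq p_k}\frac{\|T_yp\|_r}{\|p\|_r}.
\]
If $r$ is continuous at zero and attains its minimum $r_0$ there, and $r_1=\sup r$, then
\begin{equation}\label{eq:reward}
\sup_{U\text{ finite}}\ell_U^r(X\to y)=\log\sup_{0<a\leq1}\frac{r_0+(r_1-r_0)\beta_y(a)}{r_0+(r_1-r_0)a}.
\end{equation}
\end{prop}

\begin{IEEEproof}
Let $P_U=p$. Any $j$ values of $U$ have prior probability at most $s_j$, hence posterior probability at most $\beta_y(s_j)$. So $T_yp$ majorizes $P_{U\mid Y=y}$. The latter is then a convex combination of permutations of $T_yp$, and its norm is no larger. The target with partial sums $\phi_1+\dots+\phi_j=\tau_{y,s_j}$ has prior $p$ and posterior $T_yp$. This proves the first formula.

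For any target and any $q$, we can write $\sum_u\phi_ur(q_u)=r_0+(r_1-r_0)\psi$ with a test $\psi$. Since $Q_y\psi\leq\beta_y(a)$ for all $a\geq P\psi$, the upper bound in~\eqref{eq:reward} follows.

For the lower bound, use~\eqref{eq:spike} with $\phi=\tau_{y,a}$. Its posterior norm is at least $r_0+(r_1-r_0)\beta_y(a)$. For $0<s<1$, at most $1/s$ entries of $q$ exceed $s$. So its prior norm is at most
\[
ar_1+(1-a)\Big(\sup_{[0,s]}r+\frac{r_1}{s(k-1)}\Big).
\]
Let $k\to\infty$ and then $s\to0$.
\end{IEEEproof}

For $r_0=0$, formula~\eqref{eq:reward} is the variational formula of~\cite{KSK}, now on arbitrary alphabets. For $r_0>0$ and $Q_y\neq P$, its value is strictly below $D_\infty(Q_y\Vert P)$.

\section{Guarantees for a Fixed Target}

An attribute such as a diagnosis is usually determined before the mechanism is run. We therefore turn to the leakage random variable $\ell_U(X\to Y)$ of a single $k$-ary target.

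\subsection{Almost-sure and Average-case Guarantees}
The gain function $g(x,y')=\tau_{y',1/k}(x)$ has prior gain $1/k$ and attains~\eqref{eq:exact} at all outcomes. How close can a single $k$-ary target come? Define
\begin{align*}
\Gamma(m)&\coloneqq\sup\;\inf_U\;\max_y\big[\ell_k(X\to y)-\ell_U(X\to y)\big],\\
\bar\Gamma(m)&\coloneqq\sup\;\inf_U\;\log\frac{\E\,e^{\ell_k(X\to Y)}}{\E\,e^{\ell_U(X\to Y)}}.
\end{align*}
The suprema are over $k\geq2$ and all $P_{XY}$ with $|\mathcal Y|\leq m$, and the infima are over $k$-ary targets. Clearly, $0\leq\bar\Gamma(m)\leq\Gamma(m)$.

\begin{theorem}\label{thm:gap}
There is an absolute constant $C$ such that, for all $m\geq2$,
\[
\frac12\log\frac m{\log m}-C\leq\bar\Gamma(m)\leq\Gamma(m)\leq\frac12\log\frac m{\log m}+C.
\]
\end{theorem}

\begin{IEEEproof}
The upper bound is proved in Appendix~\ref{app:gap}. For the lower bound, we release one random record of a database. Let $N=\lceil k\log k\rceil$, let $X$ be uniform on $[k]^N$, and let $Y=(J,X_J)$, where $J$ is uniform on $[N]$ and independent of $X$. At an outcome $y=(j,v)$, the target $X_j$ shows that $\ell_k(X\to y)=\log k$.

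Fix a $k$-ary target $U$. By Lemma~\ref{lem:pack}, we may assume that it is uniform. Partition $\mathcal Y$ into sets $\mathcal S_u$ according to the best guess of $U$, and let $H_u=|\{j:(j,X_j)\in\mathcal S_u\}|$. This is a sum of independent indicators, with mean $|\mathcal S_u|/k$. Jensen's inequality and $P_U(u)=1/k$ give
\[
\E[H_u\mid U=u]\leq\log\big(k\,\E e^{H_u}\big)\leq\log k+(e-1)|\mathcal S_u|/k .
\]
Therefore,
\[
\E\,e^{\ell_U(X\to Y)}=k\,\Prb[Y\in\mathcal S_U]=\frac1N\sum_u\E[H_u\mid U=u]\leq\frac{k\log k+(e-1)N}{N}\leq e.
\]
So $\bar\Gamma(m)\geq\log k-1$ whenever $k\lceil k\log k\rceil\leq m$. For large $m$, the largest such $k$ has order $\sqrt{m/\log m}$.
\end{IEEEproof}

\subsection{Tail-bound Guarantees}
Theorem~\ref{thm:gap} shows that $\ell_k$ can greatly overstate the leakage of every fixed target. We now compare fixed targets with each other. Let $\Lambda$ be a standard logistic random variable, so that
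\[
\Prb[\Lambda>t]=\frac1{1+e^t},\qquad\E(\Lambda-t)^+=\log(1+e^{-t}).
\]

\begin{theorem}\label{thm:universal}
Suppose $Q_y\ll P$ for $P_Y$-almost all $y$, as is the case when $X$ or $Y$ is discrete. Fix $k\geq2$ and a reward $r$. Then $\E\,\ell^r_U(X\to Y)$ has a maximizer $U^*$ among $k$-ary targets. For every $k$-ary $U$, the difference $\Delta=\ell^r_U(X\to Y)-\ell^r_{U^*}(X\to Y)$ satisfies
\begin{equation}\label{eq:icx}
\E(\Delta-t)^+\leq\E(\Lambda-t)^+\qquad\text{for all }t\in\mathbb R .
\end{equation}
\end{theorem}

\begin{IEEEproof}
The vectors of tests $\phi=(\phi_u)_{u\in[k]}$ that sum to one form a bounded, closed, convex subset of $L^2(P)^k$. A maximizing sequence thus has a subsequence converging weakly to such a vector. Since tests are uniformly bounded, their integrals against every $Q_y\ll P$ converge as well. The norm $\|\cdot\|_r$ is continuous, and is bounded above and away from zero on probability vectors. By bounded convergence, the limit $\phi^*$ is a maximizer.

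Let $\phi$ describe $U$, and let $a=\|P\phi\|_r$ and $a^*=\|P\phi^*\|_r$. Define a $k$-ary target $V$ by
\[
\chi=\frac1c\Big(\frac{\phi^*}{a^*}+e^{-t}\frac{\phi}{a}\Big),\qquad c=\frac1{a^*}+\frac{e^{-t}}a .
\]
The triangle inequality gives $c\|P\chi\|_r\leq1+e^{-t}$. Monotonicity gives
\[
c\|Q_y\chi\|_r\geq\max\big\{e^{\ell^r_{U^*}(X\to y)},\,e^{\ell^r_U(X\to y)-t}\big\}.
\]
Hence,
\[
\ell^r_V(X\to Y)\geq\ell^r_{U^*}(X\to Y)+(\Delta-t)^+-\log(1+e^{-t}).
\]
Taking expectations and using the maximality of $U^*$ yields~\eqref{eq:icx}.
\end{IEEEproof}

Without absolute continuity, the same argument applied to a near-maximizer gives~\eqref{eq:icx} up to any prescribed $\eta>0$. If $r(s)=s$, $X$ is finite and $k\geq1/p_{\min}$, then $\ell_{U^*}(X\to Y)=\ell(X\to Y)$ almost surely by Corollary~\ref{cor:size}. Thus $U^*$ extends the role of the shattering channel to every $k$.

\begin{corollary}\label{cor:tail}
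In the setting of Theorem~\ref{thm:universal}, for $0<s<1$ and $t\in\mathbb R$,
\[
\E\Delta^+\leq\log2,\qquad\E e^{s\Delta}\leq\frac{\pi s}{\sin\pi s},\qquad\Prb[\Delta\geq t]\leq e^{1-t}.
\]
\end{corollary}

\begin{IEEEproof}
The first bound is~\eqref{eq:icx} at zero. The second follows from $e^{sz}=s^2\int_{\mathbb R}e^{st}(z-t)^+dt$ and $\E e^{s\Lambda}=\pi s/\sin\pi s$. The third follows from $\ind[\Delta\geq t]\leq(\Delta-t+1)^+$.
\end{IEEEproof}

A designer therefore needs to examine only one target. If $\ell_{U^*}(X\to Y)\leq\epsilon$ with probability $1-\delta$, then each $k$-ary target leaks at most $\epsilon+1+\log(1/\delta')$ with probability at least $1-\delta-\delta'$.

From now on, $r(s)=s$. The tail bound improves if $U^*$ may be drawn from a \emph{lottery}, that is, if its kernel is chosen at random, independently of $(X,Y)$, and its leakage is computed for the chosen kernel.

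\begin{prop}\label{prop:lottery}
Let $\mathcal X$ and $\mathcal Y$ be finite, and let $k\geq2$ and $n\geq1$ be integers. There is a lottery over $k$-ary targets $U^*$ such that every $k$-ary $U$ satisfies $\Prb[\Delta>\log n]\leq1/(n+1)=\Prb[\Lambda>\log n]$.
\end{prop}

\begin{IEEEproof}
Mixing $U_1,\dots,U_n$ as in the proof of Theorem~\ref{thm:universal}, with equal coefficients on the normalized kernels, gives a target whose leakage is at least $\max_i\ell_{U_i}(X\to y)-\log n$. Let $U,U_1,\dots,U_n$ be independent draws from a distribution on a finite set $\mathcal F$ of targets. Then $U$ beats this mixture by more than $\log n$ only if it leaks strictly the most among the $n+1$ draws. This has probability at most $1/(n+1)$.

By the minimax theorem, some lottery over the finitely many such mixtures satisfies the claim for all $U\in\mathcal F$. For fixed $U$, the probability of $\Delta>\log n$ is lower semicontinuous in the kernel of $U^*$. Hence the lotteries that satisfy the claim for $U$ form a weakly compact set, and the finite intersection property completes the proof.
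\end{IEEEproof}

The following converse is proved in Appendix~\ref{app:sharp}.

\begin{theorem}\label{thm:sharp}
For every $\eta>0$, there are an integer $k$ and a distribution $P_{XY}$ on finite alphabets with the following property. For every $k$-ary target $U^*$, or lottery over such targets, some $k$-ary target $U$ satisfies
\[
\Prb\big[\ell_U(X\to Y)-\ell_{U^*}(X\to Y)>t\big]\geq\Prb[\Lambda>t]-\eta\qquad\text{for all }t\in\mathbb R.
\]
\end{theorem}

Integrate the lower bound $(\Prb[\Lambda>t]-\eta)^+$ and let $\eta\to0$. It follows that no choice of $U^*$ improves~\eqref{eq:icx} uniformly in $k$ and $P_{XY}$, even at a single $t$. The same holds for the first two bounds of Corollary~\ref{cor:tail}. The bound of Proposition~\ref{prop:lottery} is also optimal.

\section{Relationship to Other Results}
Formula~\eqref{eq:exact} is a short consequence of the Neyman--Pearson lemma. A similar optimization, over events in $\mathcal Y$ rather than $\mathcal X$, underlies event maximal leakage~\cite[Thm.~3]{PML} and the binary lower bound on the PML envelope~\cite{Env}. Those results concern post-processing of the output and leave the target unrestricted. We do not claim the idea of bounding the target's alphabet as new, since the role of its size is already discussed in~\cite{IWK}.

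The logarithmic saving in Theorem~\ref{thm:gap} is in the spirit of Lupanov's covering of bipartite graphs by complete bipartite graphs~\cite{Lup}. Here the saving has to be obtained for every outcome, under arbitrary posteriors.

Maximizing an expected logarithm to obtain a competitive guarantee is the principle behind log-optimal portfolios~\cite{BC}. Portfolio returns average under mixing, whereas for targets we only retain a weighted maximum. That is the setting of the weak-type factorization theorems of Nikishin and Pisier~\cite{Nik,Pis}, to which the tail bound of Corollary~\ref{cor:tail} is related. We have not found the logistic bound or its converse in the literature. The proof of Proposition~\ref{prop:lottery} is the stable lottery argument of~\cite{CJMW}.

\section{Conclusions}
We have extended the characterization of PML to targets of every size. The leakage of one outcome has an exact formula, fixing the target costs $\frac12\log(m/\log m)+O(1)$ in the worst case, and one fixed target dominates all others up to an optimal logistic error.

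Two constants remain undetermined. One is the additive constant in Theorem~\ref{thm:gap}. The other is the smallest $t$ for which a single target, chosen without a lottery, can always guarantee $\Prb[\Delta>t]\leq\delta$. Our results place it between $\log\frac{1-\delta}\delta$ and $1+\log\frac1\delta$.

\appendices

\section{Proof of the Upper Bound in Theorem~\ref{thm:gap}}\label{app:gap}

\textbf{Step 1: Reduction to a packing problem.}
Let $\mathcal Y=[m]$ and $\Omega=\mathcal X\times[0,1]$, and let $\lambda$ be Lebesgue measure on $[0,1]$. Put
\[
\nu=k\,(P\times\lambda),\qquad A_y=\{(x,\xi):\xi\leq\tau_{y,1/k}(x)\},\qquad\mu_y=(Q_y\times\lambda)(\,\cdot\mid A_y).
\]
Then $\nu(A_y)=\mu_y(A_y)=1$. A \emph{packing} is a finite family of measurable functions $\psi_j\geq0$ on $\Omega$ with $\sum_j\psi_j\leq1$ and $\nu\psi_j\leq1$. It \emph{serves $y$ at level $c$} if $\max_j\mu_y\psi_j\geq c$.

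Suppose a packing serves all outcomes at level $c$. Integrating out $\xi$ and applying Lemma~\ref{lem:pack}, we obtain a $k$-ary target with
\[
e^{\ell_U(X\to y)}\geq\frac k2\,\beta_y(1/k)\,c=\frac c2\,e^{\ell_k(X\to y)}\qquad\text{for all }y.
\]
So we need to serve all outcomes at a constant multiple of
\[
f=f(m)\coloneqq\sqrt{(\log m)/m}.
\]

It suffices to serve half of the outcomes at such a level whenever $m$ exceeds an absolute constant $m_*$. Indeed, packings that serve sets of outcomes at levels $c_i$ can be multiplied by weights proportional to $1/c_i$, summing to one, and then pooled. The result serves the union of the sets at level $(\sum_i1/c_i)^{-1}$. We apply the halving step repeatedly to the unserved outcomes; it will use only $\nu(A_y)=\mu_y(A_y)=1$. If $m_*$ is large, the value of $1/f$ falls by a factor of at least $5/4$ from one halving step to the next. The last $m_*$ or fewer outcomes are served by the functions $\ind_{A_y}/m_*$. Thus $\sum_i1/c_i=O(1/f(m))$.

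\textbf{Step 2: Splitting by degree.}
Let $I(\omega)=\{y:\omega\in A_y\}$, so that $\int|I|\,d\nu=m$. Put $D=mf=\sqrt{m\log m}$, and partition $\Omega$ into
\[
B_{\rm hi}=\{|I|>D\},\qquad B_h=\Big\{\frac D{2h}<|I|\leq\frac Dh\Big\}\quad(h=1,2,4,\dots;\ h\leq\log m),
\]
and the remaining set $B_{\rm lo}$, on which $|I|\leq D/\log m=1/f$. Since $\sum_hh^{-1/2}<4$, each $y$ satisfies
\begin{equation}\label{eq:cases}
\mu_y(B_{\rm hi})\geq\frac13,\quad\text{or}\quad\mu_y(B_{\rm lo})\geq\frac13,\quad\text{or}\quad\mu_y(B_h)\geq\frac1{12\sqrt h}\ \text{ for some }h.
\end{equation}
The single function $\ind_{B_{\rm hi}}|I|/m$ is a packing that serves outcomes of the first kind at level $f/3$. The functions $f\ind_{A_y\cap B_{\rm lo}}$ form a packing that does the same for the second kind. The third kind is covered by the following lemma.

\begin{lemma}\label{lem:class}
There is an absolute constant $c>0$ such that, for all large $m$ and each $h$ as above, some random packing $(\psi_j)$ supported on $B_h$ satisfies
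\[
\Prb\Big[\max_j\mu_y\psi_j\geq c\sqrt h\,f\,\mu_y(B_h)\Big]\geq\frac12\qquad\text{for every }y.
\]
\end{lemma}

Packings with disjoint supports can be pooled without scaling. By~\eqref{eq:cases} and the lemma, the pooled packing serves each $y$ at level $\min\{1/3,c/12\}f$ with probability at least $1/2$. Some realization therefore serves half of the outcomes. It remains to prove the lemma.

\textbf{Step 3: Outcomes with many large overlaps.}
Write $B=B_h$ and $d=D/h$. Then $\nu(B)\leq2m/d$, and $d=m^{1/2+o(1)}$ uniformly in $h$. For $y$ with $\mu_y(B)>0$, let $\sigma_y=\mu_y(\,\cdot\mid B)$. Call $y$ \emph{clustered} if $\sigma_y(A_{y'})\geq m^{-0.2}$ for at least $m^{0.3}$ indices $y'$. We construct one packing for the clustered outcomes and one for the others. Halving and pooling them proves the lemma.

Select each $y'\in[m]$ independently with probability $m^{-0.29}$, and let $Z(\omega)$ count the selected elements of $I(\omega)$. The functions
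\[
m^{-1/4}\,\ind_{A_{y'}\cap B\cap\{Z\leq m^{1/4}\}},\qquad y'\text{ selected},
\]
form a packing. For $\omega\in B$, we have $\E Z(\omega)\leq m^{0.21+o(1)}$, and so
\[
\Prb[Z(\omega)>m^{1/4}]\leq\exp\big((e-1)\E Z(\omega)-m^{1/4}\big)\leq1/m .
\]
By Markov's inequality, $\sigma_y(Z>m^{1/4})\leq m^{-0.2}/2$ with probability $1-o(1)$. If $y$ is clustered, then with probability $1-o(1)$ some $y'$ with $\sigma_y(A_{y'})\geq m^{-0.2}$ is selected. When both events occur, the function of $y'$ has $\sigma_y$-integral at least $m^{-0.45}/2\geq\sqrt hf$.

\textbf{Step 4: The remaining outcomes.}
Set
\[
b=h^{3/2},\qquad p=10^{-4}d/m,\qquad n=\lceil10/p\rceil .
\]
Thus $b=m^{o(1)}$, $p=m^{-1/2+o(1)}$ and $n=m^{1/2+o(1)}$. Let $\zeta_{j,y'}$, for $j\in[n]$ and $y'\in[m]$, be independent Bernoulli variables with mean $p$. Define
\[
L_j(\omega)=\prod_{y'\in I(\omega)}\frac{1+b\,\zeta_{j,y'}}{1+bp},\qquad G=\Big\{\omega\in B:\sum_jL_j(\omega)\leq100n\Big\}.
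\]
Discard each $j$ with $\nu(L_j\ind_B)>100n$. For the remaining $j$, the functions $\psi_j=L_j\ind_G/(100n)$ form a packing.

Fix an outcome $y$ that is not clustered, and let $T=\sum_j\zeta_{j,y}$. Since $10\leq np\leq11$, we have $1\leq T\leq1000$ with probability at least $0.98$. Condition on values of $(\zeta_{i,y})_{i\in[n]}$ for which this holds, and fix $j$ with $\zeta_{j,y}=1$. Let $L$ be the product $L_j$ with the factor of $y$ omitted, and let $M=L\,\ind[L\leq m^{0.1}]$. As $b^2p\leq1$, we have
\begin{equation}\label{eq:boost}
bL\leq L_j\leq(1+b)L\qquad\text{on }A_y .
\end{equation}
We make four estimates under this conditioning.

\emph{First moment.} Fix $\omega\in B$. Since $\E L(\omega)=1$, we may use $L(\omega)$ as a density. Under the resulting law, each $\zeta_{j,y'}$ with $y'\in I(\omega)\setminus\{y\}$ has mean at most $(1+b)p$. Now $\log L(\omega)$ is at most $\log(1+b)$ times the sum of these variables. Under the new law, this upper bound has mean at most
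\[
dp\,(1+b)\log(1+b)\leq6\cdot10^{-4}\log m,
\]
because $dp=10^{-4}h^{-2}\log m$ and $(1+b)\log(1+b)\leq6h^2$. Markov's inequality gives $0.99\leq\E M(\omega)\leq1$.

\emph{Second moment.} If $\omega$ and $\omega'$ are drawn independently from $\sigma_y$, the mean of $|I(\omega)\cap I(\omega')|$ is
\[
\sum_{y'}\sigma_y(A_{y'})^2\leq m^{0.3}+m^{-0.2}d=m^{0.3+o(1)}.
\]
So the pairs with $|I(\omega)\cap I(\omega')|>m^{0.45}$ have measure at most $m^{-0.15+o(1)}$. For these pairs we use $\E[M(\omega)M(\omega')]\leq m^{0.1}$. For all other pairs, independence of the factors gives
\[
\E[M(\omega)M(\omega')]\leq\E[L(\omega)L(\omega')]\leq(1+b^2p)^{m^{0.45}}=1+o(1).
\]
Hence $\E(\sigma_yM)^2\leq1+o(1)$, and $\sigma_yM$ has variance at most $0.02$ for large $m$. By Chebyshev's inequality, $\Prb[\sigma_yM<1/2]\leq0.1$.

\emph{Loss outside $G$.} If $\omega\in A_y\cap B$ and $M(\omega)>0$, then $L_j(\omega)\leq(1+b)m^{0.1}\leq n$. In this case, $\omega\notin G$ implies $\sum_{i\neq j}L_i(\omega)>99n$. This sum is independent of $M(\omega)$ and has mean at most $n+T(1+b)\leq2n$. Therefore $\E\,\sigma_y(M\ind_{G^c})\leq2/99$, and $\Prb[\sigma_y(M\ind_{G^c})>1/4]\leq8/99$.

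\emph{Discarding.} We have $\E\,\nu(L_j\ind_B)\leq\nu(B)+(1+b)\nu(A_y)\leq2m/d+1+b\leq n$. So $j$ is discarded with probability at most $0.01$.

Altogether, with unconditional probability greater than $1/2$, the index $j$ exists, is kept, and satisfies $\sigma_y(M\ind_G)\geq1/4$. By~\eqref{eq:boost},
\[
\sigma_y\psi_j\geq\frac b{400n}\geq\frac{bp}{4400}=\frac{10^{-4}}{4400}\sqrt h\,f .
\]
This proves Lemma~\ref{lem:class} and the upper bound. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

\textbf{Step 1: The mechanism.}
Fix $0<\gamma<1$ with $6\gamma\leq\eta$, and an integer $N\geq2/\gamma^2$. Let $F_1,\dots,F_N$ be independent, with each $1/F_i$ exponentially distributed with mean one. Choose a finite geometric grid with ratio $e^\gamma$ and end points $0<g_-<g_+$, such that all $F_i$ lie in $[g_-,g_+]$ with probability at least $1-\gamma$. Let $G_i$ be the largest grid point not exceeding $F_i$, or $g_-$ if there is none. With probability at least $1-\gamma$,
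\begin{equation}\label{eq:grid}
e^{-\gamma}F_i\leq G_i\leq F_i\qquad\text{for all }i.
\end{equation}
Put $\theta=1/(Ng_+)$, and choose $k$ so large that
\begin{equation}\label{eq:k}
\frac{N^2}{\sqrt k}\leq\gamma,\qquad Ng_+\Big(\frac N{\sqrt k}+\frac1k\Big)\leq\gamma^2g_- .
\end{equation}

Let $X$ be uniform on $[k]^N$ and independent of the $F_i$. The mechanism picks the index $i$ with probability $\theta G_i$, and no index with the remaining probability. It sets $Z_i=X_i$ at the picked index, fills all other coordinates of $Z\in[k]^N$ with fresh uniform values, and releases $Y=(G,Z)$. Then $Z$ is uniform and independent of the $F_i$. By Bayes' rule,
\begin{equation}\label{eq:post}
Q_Y=\Big(1-\theta\sum_iG_i\Big)P+\theta\sum_iG_i\,P_{X\mid X_i=Z_i}.
\end{equation}

\textbf{Step 2: One target cannot follow many coordinates.}
Let $U^*$ be a $k$-ary target. By Lemma~\ref{lem:pack}, we may assume that it is uniform. Define the random variables
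\[
A_i(u)=P_{U^*\mid X_i=Z_i}(u),\qquad a_i=\max_uA_i(u),\qquad O=\sum_{i<j}\sum_uA_i(u)A_j(u).
\]
The vectors $A_i$ are independent and $\E A_i(u)=1/k$. Hence $\E O\leq N^2/k$ and $\E\sqrt O\leq N/\sqrt k$.

Let $\pi_i$ be the distribution of a best guess of $U^*$ from $X_i$, and let $\mathcal E_i$ be the event that this guess is correct. Then $\Prb[\mathcal E_i]=\E a_i$. Guesses from different coordinates are independent, so for $i\neq j$,
\[
\Prb[\mathcal E_i\cap\mathcal E_j]\leq\sum_u\min\Big\{\frac1k,\pi_i(u)\pi_j(u)\Big\}\leq\frac1{\sqrt k}\sum_u\sqrt{\pi_i(u)\pi_j(u)}\leq\frac1{\sqrt k}.
\]
Bonferroni's inequality and~\eqref{eq:k} give
\begin{equation}\label{eq:budget}
\sum_i\E a_i\leq1+\gamma .
\end{equation}
For a lottery, the bounds on $\E\sqrt O$ and $\sum_i\E a_i$ hold for each draw, and hence also after averaging. In either case, the $a_i$ are independent of the $F_i$.

By~\eqref{eq:budget}, some index, say $i=1$, has $\E a_1\leq2/N\leq\gamma^2$. We take $U=X_1$.

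\textbf{Step 3: Comparing the leakages.}
For each $u$, all but the largest of $A_1(u),\dots,A_N(u)$ are at most $\sqrt O$. Thus~\eqref{eq:post} yields
\[
\frac{e^{\ell_{U^*}(X\to Y)}}{k\theta}\leq\max_iG_ia_i+Ng_+\Big(\sqrt O+\frac1k\Big),\qquad\frac{e^{\ell_U(X\to Y)}}{k\theta}\geq G_1 .
\]
By Markov's inequality and~\eqref{eq:k}, each of the events $a_1>\gamma$ and $Ng_+(\sqrt O+1/k)>\gamma g_-$ has probability at most $\gamma$. Together with~\eqref{eq:grid}, this shows that, with probability at least $1-3\gamma$, the difference $\Delta=\ell_U(X\to Y)-\ell_{U^*}(X\to Y)$ satisfies
\begin{equation}\label{eq:race}
e^{-\Delta}\leq2\gamma+e^\gamma W,\qquad W\coloneqq\frac{\max_{i\geq2}F_ia_i}{F_1}.
\end{equation}

Fix $t$. If $e^{-t}\leq2\gamma$, then $\Prb[\Lambda>t]\leq\eta$ and there is nothing to prove. Otherwise, let $s=e^{-\gamma}(e^{-t}-2\gamma)$. Given the $a_i$, the variables $1/(sF_1)$ and $\min_{i\geq2}1/(F_ia_i)$ are independent and exponential, with rates $s$ and $\sum_{i\geq2}a_i$. Jensen's inequality and~\eqref{eq:budget} give
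\[
\Prb[W<s]=\E\Big[\frac s{s+\sum_{i\geq2}a_i}\Big]\geq\frac s{s+1+\gamma}\geq\frac z{1+z},\qquad z\coloneqq e^{-2\gamma}(e^{-t}-2\gamma).
\]
The function $z/(1+z)$ is $1$-Lipschitz in $z\geq0$ and $\frac14$-Lipschitz in $\log z$. Hence $\Prb[W<s]\geq1/(1+e^t)-3\gamma$. On the event~\eqref{eq:race}, $W<s$ implies $\Delta>t$. We conclude that $\Prb[\Delta>t]\geq\Prb[\Lambda>t]-6\gamma$. \hfill$\blacksquare$

\end{document}
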